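\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\T{{\mathbb T}}
\def\ee{\mathrm{e}}
\def\bb{{\rm b}}
\newcommand{\pa}[1]{\overleftarrow{#1}}
\newcommand{\ind}[1]{{\bf 1}_{\{#1\}}}

\begin{document}

\baselineskip=17pt

\centerline{\Large\bf A short proof of the displacement exponent for}

\bigskip

\centerline{\Large\bf random walk in random environment on a tree}

\bigskip

\centerline{\tt Claude. Autonomous unpublished manuscript}

\bigskip
\bigskip

{\leftskip=2truecm
\rightskip=2truecm
\baselineskip=15pt
\small

\noindent{\slshape\bfseries Summary.} Hu and Shi~\cite{hu-shi} found a
null recurrent regime in which a random walk in random environment on a
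regular tree almost surely reaches height $n^{\nu+o(1)}$ in $n$ steps,
with an explicit $\nu\in(0,\frac12]$. We give a short proof of their
theorem under its original hypotheses. The proof rests on two estimates
for the excursions from the root. Their number is bounded by one
application of H\"older's inequality, and their height by a first moment
computation on one cutset. No nonlinear recursion has to be analysed,
and no tail estimate for Mandelbrot's cascade is needed.

}

\bigskip

\section{Introduction}
\label{s:intro}

On the line, a random walk in random environment (RWRE) can move at an
anomalous polynomial rate when it is transient (Kesten, Kozlov and
Spitzer~\cite{kks}), while its movement is logarithmic when it is
recurrent (Sinai~\cite{sinai}). Hu and Shi~\cite{hu-shi} discovered that
on a tree, anomalous polynomial rates occur for recurrent walks as well.
The purpose of this note is to prove their result by elementary means.

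Fix an integer $\bb\ge2$, and denote by $\T$ the tree with root $e$ in
which every vertex $x$ has $\bb$ children $x_1,\dots,x_\bb$. We write
$|x|$ for the generation of $x$, $\T_n$ for the set of vertices of
generation $n$, and $\pa{x}$ for the parent of $x\neq e$. The relation
$x\le y$ means that $x$ lies on the path from $e$ to $y$.

The environment $\omega=(\omega(x,y),\,x,y\in\T)$ is a random
nearest-neighbour transition kernel on $\T$, with law $\P$. Under
$P_\omega$, the walk $(X_n)$ is the Markov chain with kernel $\omega$
started at $e$. The average of $P_\omega$ under $\P$ is denoted by $\p$.
The corresponding expectations are $\E$, $E_\omega$ and $\e$. Set
\begin{equation}
 A(x_i):=\frac{\omega(x,x_i)}{\omega(x,\pa{x})},
 \qquad x\ne e,\quad 1\le i\le\bb .
 \label{A}
\end{equation}
As in \cite{lyons-pemantle} and \cite{hu-shi}, we make three standing
assumptions. The vectors
$(\omega(x,\pa{x}),\omega(x,x_1),\dots,\omega(x,x_\bb))$, $x\neq e$, are
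i.i.d. The ratios in (\ref{A}) all have the law of one random variable
$A$. Finally, there is $\varepsilon_0>0$ such that
$\omega(x,y)\ge\varepsilon_0$ whenever $x$ and $y$ are neighbours.
Ratios attached to siblings may be dependent. The type of the walk is
decided by
$$
 p:=\inf_{t\in[0,1]}\E(A^t).
$$

\noindent{\bf Theorem A (Lyons and Pemantle~\cite{lyons-pemantle})}
{\it Almost surely, the walk is transient if $p>\frac1\bb$ and recurrent
if $p\le\frac1\bb$.}

\bigskip

We are concerned with the critical value $p=\frac1\bb$. Put
$$
 \psi(t):=\log\E(A^t),\qquad
 \kappa:=\inf\Big\{t>1:\ \E(A^t)=\frac1\bb\Big\},\qquad
 \gamma:=\min\{\kappa,2\},
$$
where $\inf\emptyset:=\infty$. Here is the main result of \cite{hu-shi}
(Theorem 1.2 there).

\begin{theorem}
\label{t:main}
 Suppose that $p=\frac1\bb$ and $\psi'(1)<0$. Then, $\p$-almost surely,
 \begin{equation}
  \lim_{n\to\infty}\frac{\log\max_{0\le i\le n}|X_i|}{\log n}
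  =\nu:=1-\frac1\gamma .
  \label{main}
 \end{equation}
\end{theorem}

\noindent{\bf Remark.} (i) The proof in \cite{hu-shi} expresses Laplace
transforms of hitting times through a nonlinear recursion on the tree. A
convexity inequality compares the solution with the limit $M_\infty$ of
Mandelbrot's cascade. When $\kappa\le2$, a coupling over many
generations then transfers to the solution the estimate
$\P(M_\infty>x)\asymp x^{-\kappa}$ of Liu~\cite{liu}. A bound on the
lower tail of $M_\infty$ is also used.

(ii) The closest later works are those of Hu~\cite{hu} and
Rousselin~\cite{rousselin}. They found the exact orders, respectively,
of the tail of the return time to the root and of the conductance
between the root and $\T_n$. Both use the recursion, the convex
comparison and Liu's estimate. The exponent of the local time at the
root also appears in Andreoletti and Debs~\cite{andreoletti-debs}. For
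limit theorems in law, see Faraud~\cite{faraud}, A\"id\'ekon and de
Raph\'elis~\cite{aidekon-raphelis}, and de Raph\'elis~\cite{raphelis}.

(iii) The exponents in our two estimates (Proposition~\ref{p:key}) are
therefore known, and the contribution of this note lies in their direct
proofs. The only thing we need to know about $M_\infty$ is that it is
positive and has moments of order less than $\gamma$, which we reprove
in a few lines. Apart from Theorem~A, we quote only textbook results.

(iv) Several of the tools have a long history. Displacement exponents
are commonly derived from volume and resistance bounds; see Kumagai and
Misumi~\cite{kumagai-misumi}. The flow given by a martingale limit is
used to bound capacities in Pemantle and Peres~\cite{pemantle-peres1}.
Our use of H\"older's inequality is a version of the duality between
flows and $L^r$-capacities, for which see Pemantle and
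Peres~\cite{pemantle-peres2} and Ayuso Ventura and
Berger~\cite{ayuso-berger}. Cutset bounds for this model go back to
\cite{lyons-pemantle}, and the change of measure in
Section~\ref{subs:escape} is Cram\'er's.

\bigskip

Section~\ref{s:facts} recalls a few elementary facts.
Section~\ref{s:main} states the two estimates on excursions and deduces
Theorem~\ref{t:main} from them. They are proved in Section~\ref{s:key}.

The hypotheses of Theorem~\ref{t:main} are in force from now on. The
letter $c$ stands for a finite positive constant which may change from
line to line. It may depend on the law of the environment and on the
exponents $a$ and $\rho$ below, but not on $\omega$, $n$ or $t$.

\section{Some elementary facts}
\label{s:facts}

Since $\psi$ is convex and $\psi'(1)<0$, the infimum defining $p$ is
attained at $t=1$. Hence $\kappa>1$, and
\begin{equation}
 \bb\,\E(A)=1,\qquad \bb\,\E(A^a)<1\quad\hbox{for }1<a<\kappa .
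 \label{moments}
\end{equation}
We enlarge the environment by a vector $(A(e_1),\dots,A(e_\bb))$,
independent of $\omega$, so that the vectors $(A(x_1),\dots,A(x_\bb))$
are i.i.d.\ for all $x\in\T$, the root included. Define the weights
$$
 W(e):=1,\qquad W(x):=\prod_{e<y\le x}A(y)\quad(x\ne e).
$$
The factors of $W(x)$ are i.i.d., so that $\E\sum_{x\in\T_n}W(x)=1$ for
every $n$.

Let $\pi$ be the reversible measure of the walk with $\pi(e)=1$. The
edge from $\pa{x}$ to $x$ has conductance
$C(x):=\pi(x)\,\omega(x,\pa{x})=\pi(\pa{x})\,\omega(\pa{x},x)$. By
(\ref{A}), $C(x)=W(x)\,\omega(e,e_i)/A(e_i)$ for $x\ge e_i$. As
$\varepsilon_0\le A\le1/\varepsilon_0$, we obtain, with
$K:=\varepsilon_0^{-2}$,
\begin{equation}
 K^{-1}W(x)\le C(x)\le\pi(x)\le K\,W(x),\qquad x\ne e .
 \label{compare}
\end{equation}
The last inequality holds at $x=e$ too. For a function $f$ on $\T$ and
for $n\ge0$, let
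$$
 {\cal E}(f):=\sum_{x\ne e}C(x)\,[f(x)-f(\pa{x})]^2,\qquad
 \tau_n:=\inf\{i\ge1:\ X_i\in\T_n\}.
$$
Thus $\tau_0$ is the first return time to the root. The next fact is
Theorem 1.7.6 of Norris~\cite{norris}, together with Dirichlet's
principle (Lyons and Peres~\cite{lyons-peres}, Chapter 2).

\begin{fact}
\label{f:markov}
 {\rm (i)} Under $P_\omega$, the mean number of visits to $x$ during
 $[0,\tau_0)$ is at most $\pi(x)$.

 {\rm (ii)} Let $n\ge1$. If $f(e)=0$ and $f(x)=1$ for all $|x|\ge n$,
 then $P_\omega(\tau_n<\tau_0)\le{\cal E}(f)$.
\end{fact}

The multiplicative cascade rooted at $x$ is the sequence
$$
 M_n(x):=\sum_{y\ge x,\ |y|=|x|+n}\frac{W(y)}{W(x)},\qquad n\ge0 .
$$
It is a non-negative martingale with mean one. We call its limit
$M_\infty(x)$, and we omit the argument when $x=e$. The cascades rooted
at the vertices of $\T_j$ are independent copies of $(M_n)$, and they
are independent of $(A(y),\,1\le|y|\le j)$. Splitting the sum according
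to generation $j$ and letting $n\to\infty$ gives
\begin{equation}
 W(x)M_\infty(x)=\sum_{y\in\T_j,\ y\ge x}W(y)M_\infty(y),
 \qquad j\ge|x| .
 \label{flow}
\end{equation}
The following lemma is classical (Kahane and
Peyri\`ere~\cite{kahane-peyriere}, Liu~\cite{liu}). We include the usual
argument, which can also be found in \cite{rousselin}.

\begin{lemma}
\label{l:cascade}
 We have $\E(M_\infty^a)<\infty$ for $1<a<\gamma$, and $M_\infty>0$
 almost surely.
\end{lemma}

\noindent{\it Proof.} Write $M_{n+1}=\sum_i\xi_i$ with
$\xi_i:=A(e_i)M_n(e_i)$. Since $0<a-1<1$,
$$
 M_{n+1}^a\le\sum_i\xi_i^a
 +\sum_i\xi_i\Big(\sum_{j\ne i}\xi_j\Big)^{a-1}.
$$
Given $(A(e_1),\dots,A(e_\bb))$, the $\xi_i$ are independent with means
$A(e_i)$. Jensen's inequality therefore gives
$\E(M_{n+1}^a)\le\bb\,\E(A^a)\,\E(M_n^a)+\E(M_1^a)$. By
(\ref{moments}), the martingale is bounded in $L^a$, and in particular
$\E(M_\infty)=1$. By (\ref{flow}), the number $z:=\P(M_\infty=0)$
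satisfies $z=z^\bb$. As $z\ne1$, we have $z=0$.\hfill$\Box$

\section{Proof of Theorem \ref{t:main}}
\label{s:main}

The number of excursions from the root begun by time $t$ is
$$
 L_t:=\#\{0\le i\le t:\ X_i=e\}.
$$
Our first estimate bounds this number. The second bounds the height of
one excursion.

\begin{proposition}
\label{p:key}
 {\rm (i)} If $1<a<\gamma$, then for all integers $t\ge2$,
 \begin{equation}
  \e\big(M_\infty^a\,L_t^{a-1}\big)\le c\,t^{(a-1)/a}.
  \label{local}
 \end{equation}

 {\rm (ii)} If $0<\rho<\frac1{\gamma-1}$, then for all $n\ge1$,
 \begin{equation}
  \p(\tau_n<\tau_0)\le c\,n^{-\rho}.
  \label{escape}
 \end{equation}
\end{proposition}

We take the proposition for granted until Section~\ref{s:key}, and show
first how the theorem follows.

Let $X_t^*:=\max_{0\le i\le t}|X_i|$. Since $X_t^*$ is non-decreasing,
it is enough to prove (\ref{main}) along the powers of two. In the rest
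of this section, $t$ ranges over $\{2,4,8,\dots\}$, so that every
negative power of $t$ is summable.

Fix $\varepsilon\in(0,\frac\nu2)$ and put
$k=k(t):=\lceil t^{1/\gamma+\varepsilon}\rceil$. Choose
$a\in(1,\gamma)$ with $\frac1a<\frac1\gamma+\varepsilon$. By
(\ref{local}), the series $\sum_tM_\infty^a\,(L_t/k)^{a-1}$ has finite
expectation. Since $M_\infty>0$, it follows that $\p$-almost surely,
\begin{equation}
 L_t\le k\qquad\hbox{for all large }t .
 \label{few}
\end{equation}
The walk is recurrent by Theorem~A, and its excursions from the root are
i.i.d.\ under $P_\omega$. On $\{L_t\le k\}$, the first $k$ of them cover
the time interval $[0,t]$.

\bigskip

\noindent{\it Proof of Theorem \ref{t:main}: upper bound.} Let
$n:=\lceil t^{\nu+2\varepsilon}\rceil$. If $L_t\le k$ and $X_t^*\ge n$,
then one of the first $k$ excursions reaches $\T_n$. A union bound under
$P_\omega$, averaged over the environment, gives
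$$
 \p(L_t\le k,\ X_t^*\ge n)\le k\,\p(\tau_n<\tau_0)
 \le c\,t^{1/\gamma+\varepsilon-\rho(\nu+2\varepsilon)},
$$
by (\ref{escape}). As $\rho\uparrow\frac1{\gamma-1}$, the exponent tends
to $\varepsilon-\frac{2\varepsilon}{\gamma-1}\le-\varepsilon$, so we may
fix $\rho$ for which it is negative. By the Borel--Cantelli lemma and
(\ref{few}), almost surely $X_t^*\le t^{\nu+2\varepsilon}$ for all large
$t$. Now let $\varepsilon\to0$.\hfill$\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{t:main}: lower bound.} This time let
$n:=\lceil t^{\nu-2\varepsilon}\rceil$. If $L_t\le k$ and $X_t^*<n$,
then the first $k$ excursions spend at least $t$ units of time in
$\{x:|x|<n\}$. By Fact~\ref{f:markov}\,(i) and (\ref{compare}), the mean
time they spend there is at most $k\,\E\sum_{|x|<n}\pi(x)\le Kkn$.
Markov's inequality yields
$$
 \p(L_t\le k,\ X_t^*<n)\le\frac{Kkn}{t}\le4K\,t^{-\varepsilon}.
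$$
By the Borel--Cantelli lemma and (\ref{few}), almost surely
$X_t^*\ge t^{\nu-2\varepsilon}$ for all large $t$. Again let
$\varepsilon\to0$.\hfill$\Box$

\section{Proof of Proposition \ref{p:key}}
\label{s:key}

The two parts are proved independently of each other.

\subsection{Proof of (\ref{local})}
\label{subs:local}

Fix the environment. Let $s:=1-\frac1t\ge\frac12$, and consider the
Green function
$$
 g(x):=\sum_{i\ge0}s^i\,P_\omega(X_i=e\,|\,X_0=x),\qquad G:=g(e).
$$
Since $s^t\ge\frac14$, we have $E_\omega(L_t)\le4G$, so our task is to
bound $G$.

The strong Markov property gives $0\le g\le G$. Reversibility gives
$\sum_x\pi(x)g(x)=\sum_is^i=t$, and in particular $g\in\ell^2(\pi)$.
Write $\omega g(x):=\sum_y\omega(x,y)g(y)$. Then
$g={\bf 1}_{\{e\}}+s\,\omega g$, so that
$s(g-\omega g)\le{\bf 1}_{\{e\}}$ and
$$
 s\,{\cal E}(g)=s\sum_x\pi(x)\,g(x)\,[g(x)-\omega g(x)]\le G .
$$
The function $u:=g/G$ therefore satisfies
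\begin{equation}
 u(e)=1,\qquad0\le u\le1,\qquad\sum_x\pi(x)u(x)=\frac tG,\qquad
 {\cal E}(u)\le\frac2G .
 \label{u}
\end{equation}

We now show that such a function cannot have both a small mass and a
small energy. Put $D(x):=|u(x)-u(\pa{x})|\le1$. For every $y\in\T_j$,
$$
 1\le u(y)+\sum_{e<x\le y}D(x).
$$
Multiply by $W(y)M_\infty(y)$ and sum over $y\in\T_j$. By (\ref{flow}),
$$
 M_\infty\le\sum_{y\in\T_j}W(y)M_\infty(y)\,u(y)
 +\sum_{1\le|x|\le j}W(x)M_\infty(x)\,D(x).
$$
Averaging over $j\in\{1,\dots,n\}$, we get
\begin{equation}
 M_\infty\le\sum_{1\le|x|\le n}W(x)\,M_\infty(x)
 \Big(\frac{u(x)}n+D(x)\Big).
 \label{paths}
\end{equation}

Let $r:=\frac a{a-1}>2$, and choose $n:=\lceil t^{1/r}\rceil$. Because
$u$ and $D$ take values in $[0,1]$, we have
$(\frac un+D)^r\le2^r(\frac ut+D^2)$. Hence, by (\ref{compare}) and
(\ref{u}),
$$
 \sum_{1\le|x|\le n}W(x)\Big(\frac{u(x)}n+D(x)\Big)^r
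 \le2^rK\Big(\frac1t\sum_x\pi(x)u(x)+{\cal E}(u)\Big)\le\frac cG .
$$
Apply H\"older's inequality to (\ref{paths}), with weights $W(x)$ and
exponents $a$ and $r$, and raise the result to the power $a$. Since
$a/r=a-1$, this gives
$$
 M_\infty^a\,G^{a-1}\le c\sum_{1\le|x|\le n}W(x)\,M_\infty(x)^a .
$$
As $W(x)$ and $M_\infty(x)$ are independent, the sum on the right has
mean $n\,\E(M_\infty^a)$, which is at most $c\,t^{(a-1)/a}$ by
Lemma~\ref{l:cascade}. On the left, $(4G)^{a-1}\ge E_\omega(L_t^{a-1})$
by Jensen's inequality. Taking expectations proves
(\ref{local}).\hfill$\Box$

\subsection{Proof of (\ref{escape})}
\label{subs:escape}

Fact~\ref{f:markov}\,(ii), applied to $f(x):=\min\{|x|/n,1\}$, gives
$$
 \p(\tau_n<\tau_0)\le\frac1{n^2}\,\E\sum_{1\le|x|\le n}C(x)\le\frac Kn .
$$
This settles the case $\kappa\ge2$.

Assume now that $\kappa<2$. We cut the tree at the first vertices whose
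descendants are much heavier than they are. Fix integers $m,J\ge1$ and a
real number $H>0$, and let
$$
 q:=\E\big(M_m\ind{M_m\ge H}\big)\in[0,1].
$$
We claim that
\begin{equation}
 \p(\tau_{Jm}<\tau_0)\le K\Big(\ee^{-qJ}+\frac1H\Big).
 \label{cut}
\end{equation}

Call a vertex $x$ {\it heavy} if $M_m(x)\ge H$. Let $B_0:=\{e\}$, and
let $B_{j+1}$ consist of the descendants in $\T_{(j+1)m}$ of those
vertices of $B_j$ that are not heavy. Then
$$
 \sum_{y\in B_{j+1}}W(y)=\sum_{x\in B_j}W(x)\,M_m(x)\,\ind{M_m(x)<H}.
$$
The set $B_j$ and its weights are determined by
$(A(y),\,1\le|y|\le jm)$, so they are independent of
$(M_m(x),\,x\in\T_{jm})$. By induction on $j$, and since
$\P(M_m\ge H)\le q/H$, we obtain
\begin{equation}
 \E\sum_{x\in B_j}W(x)=(1-q)^j,\qquad
 \E\sum_{x\in B_j,\ x\ {\rm heavy}}W(x)\le(1-q)^j\,\frac qH .
 \label{mass}
\end{equation}
An excursion that reaches $\T_{Jm}$ must visit either a vertex of $B_J$,
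or a heavy vertex of $B_j$ for some $0\le j<J$. By
Fact~\ref{f:markov}\,(i) and (\ref{compare}), it visits a given vertex
$x$ with $P_\omega$-probability at most $KW(x)$. A union bound and
(\ref{mass}) now give (\ref{cut}), because $\sum_{j<J}q(1-q)^j\le1$.

It remains to choose the parameters. Since $\bb\,\E(A^\kappa)=1$, we can
define, under a probability $\Q$, a random walk $(S_m)$ started from $0$
whose steps have the law
$$
 \Q(S_1\in\cdot\,):=\bb\,\E\big(A^\kappa\ind{\log A\in\,\cdot\,}\big).
$$
Its drift is $\mu:=\psi'(\kappa)$. This is positive, because $\psi$ is
convex, $\psi'(1)<0$ and $\psi(1)=\psi(\kappa)$. Fix $\rho'$ with
$\rho<\rho'<\frac1{\kappa-1}$, and for large $n$ take
$$
 H:=n^\rho,\qquad
 m:=\Big\lceil\frac{\rho+\rho'}{2\mu}\,\log n\Big\rceil,\qquad
 J:=\Big\lfloor\frac nm\Big\rfloor .
$$
We have $M_m\ge W(x)$ for every $x\in\T_m$, and $W(x)$ is a product of
$m$ independent copies of $A$. Therefore
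\begin{align*}
 q&\ge\E\sum_{x\in\T_m}W(x)\,\ind{W(x)\ge H}
   =\E_\Q\big(\ee^{-(\kappa-1)S_m}\,\ind{S_m\ge\rho\log n}\big)\\
  &\ge n^{-(\kappa-1)\rho'}\,
   \Q\big(\rho\log n\le S_m\le\rho'\log n\big).
\end{align*}
The last probability tends to $1$ by the law of large numbers. Since
$(\kappa-1)\rho'<1$, the product $qJ$ grows at least like a positive
power of $n$, and so $\ee^{-qJ}\le n^{-\rho}$ for all large $n$. As
$Jm\le n$, (\ref{cut}) then gives $\p(\tau_n<\tau_0)\le2K\,n^{-\rho}$
for such $n$. This proves (\ref{escape}), and with it
Proposition~\ref{p:key} and Theorem~\ref{t:main}.\hfill$\Box$

{\footnotesize
\baselineskip=12pt

}

\end{document}
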